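# Exact Family-Vicsek exponents of the binary intrinsic dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The binary intrinsic dimension (BID) measures correlations in binary data through a fit of their Hamming distances. Simulations of binarized growing surfaces show that it obeys Family-Vicsek scaling, with exponents that appear proportional to those of the surface width. Here we derive this scaling law from the Kullback-Leibler fit itself. For a rough surface in $D$ dimensions with dynamical exponent $z$, the BID exponents are $\alpha'=D/2$ and $\beta'=D/2z$, whatever the roughness exponent. We prove the scaling law and its growth amplitude for linear growth equations and for the single-step model in the Kardar-Parisi-Zhang class. For other models it follows from explicit hypotheses. The agreement with the width exponents in one dimension turns out to be a coincidence, and the unexplained two-dimensional exponent $5/8$ is identified as $1/z$.

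*Introduction.* The intrinsic dimension of a dataset counts its effective degrees of freedom, and so probes correlations without requiring an order parameter. For binary variables, the BID [1] remains computable in very large systems. It has been applied to magnets and neural networks [1], associative memories [2], and quantum processors [3].

Recently, Verdel, Bhakuni, and Acevedo [4] computed the BID of the signs of height fluctuations in growth models on a lattice of side $L$. They found numerically the Family-Vicsek form [5]
$$d_{\rm BID}\sim L^{D-\alpha'}G(t/L^z),\qquad G(u)\sim u^{-\beta'}\quad(u\ll1). \tag{1}$$
The exponents $\alpha,\beta$ of the width satisfied $(\alpha,\beta)\approx c\,(\alpha',\beta')$. The factor was $c=1$ in $D=1$, and $1/2$ or $2/5$ in $D=2$, depending on the binarization rule. Deriving Eq. (1) and determining $c$ were left open.

The closest analytical result is due to Erazo, Acevedo, and Ingrosso [2]. They approximated the fitted distribution by a Gaussian and expressed the BID through its mean and variance. That approximation does not control the minimizer of the fit. It also does not cover saturation, where the signs form macroscopic domains [6] and the distances are not Gaussian. The coarsening of these domains was studied numerically in Ref. [7].

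In this work, we first determine the global minimizer of the fit without assuming Gaussian data. We then compute the statistics of distances between growing surfaces. For rough surfaces this gives
$$\alpha'=\frac D2,\qquad \beta'=\frac D{2z},\qquad c=\frac{2\alpha}{D}. \tag{2}$$
All proofs are in the Supplemental Material.

*The BID of strongly correlated data.* Consider $N_r$ independent strings of $N$ spins. Their pairwise Hamming distances $r$ are fitted by
$$P(r)\propto 2^{-d(r)}\binom{d(r)}r,\qquad d(r)=d_0+d_1r, \tag{3}$$
and $d_{\rm BID}=d_0$. The fit uses a window between quantile levels $0<\gamma_-<\gamma_+<1$, which are $(0.1,0.7)$ in Ref. [4].

Precisely, let $Q$ be the quantile function of the distances and let $r_\pm=Q(\gamma_\pm)$. The windowed histogram is the law of $Q(U)$, with $U$ uniform on $[\gamma_-,\gamma_+]$. Its two end bins thus have fractional weight. We normalize $P$ on the integers of $[r_-,r_+]$. The Kullback-Leibler divergence is minimized over all parameters with $d_0\ge0$ and $d(r)\ge r$ on the window. Our results hold for any parameters whose divergence is within $o(1)$ of the infimum.

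**Theorem 1.** Let $w=r_+-r_-$. Suppose that $r_-\to\infty$, $w^2/r_-\to\infty$, and $w/r_-\to\rho<\infty$. Suppose also that the windowed law of $y=(r-r_-)/w$ converges to a law $\nu$ that is not a point mass. Then
$$\frac{w^2\,d_{\rm BID}^2}{4r_-^3}\to a^*, \tag{4}$$
where $(a^*,b^*)$ is the unique maximum-likelihood fit to $\nu$ among the densities
$$f_{a,b}(y)\propto\frac1{\sqrt{1+\rho y}}\exp\Big(by-\frac{ay^2}{1+\rho y}\Big),\qquad 0\le y\le1, \tag{5}$$
with $a\ge0$ and $\rho b\le a$.

If the distances are asymptotically normal, with mean $\mu$ and standard deviation $\sqrt\mu\ll s\ll\mu$, then $\rho=0$ and $\nu$ belongs to the family (5). Every window then gives
$$d_{\rm BID}\simeq\sqrt{2\mu^3}/s, \tag{6}$$
where $\simeq$ means that the ratio tends to one. This special case proves the formula of Ref. [2] in that regime.

*Growth models and their signs.* We take periodic lattices with $N=L^D$ sites and a flat initial surface. The spins are $\sigma_i={\rm sgn}(h_i-\bar h)$, where $\bar h$ is the mean height of the profile. Ties may be resolved by any rule.

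The first family of models consists of the linear equations
$$dh_i=-[(-\Delta)^{z/2}h]_i\,dt+dB_i,\qquad z=2,4,\dots, \tag{7}$$
with $\Delta$ the lattice Laplacian and $B_i$ independent Brownian motions. They include the Edwards-Wilkinson (EW, $z=2$) and Mullins-Herring (MH, $z=4$) equations. They are rough for $D<z$, with $\alpha=(z-D)/2$.

The second is the single-step model in $D=1$, which belongs to the Kardar-Parisi-Zhang (KPZ) class, with $\alpha=1/2$ and $z=3/2$. Here $L$ is even, $h_i(0)=i\bmod2$, and each local minimum rises by 2 at rate 1.

Below, $L\to\infty$ with $t=uL^z$, and $u=\infty$ stands for any sequence with $t/L^z\to\infty$. The number of samples $N_r$ may diverge arbitrarily slowly. Limits of the BID hold in probability.

*Exact scaling of $d_{\rm BID}/L^D$.* We begin with a hypothesis that expresses the existence of a rough scaling limit.

**(SL)** The finite-dimensional laws of $L^{-\alpha}(h_{\lfloor Lx\rfloor}-\bar h)$ converge to those of a stationary, stochastically continuous field $H_u$ on the unit torus, with $\int H_u=0$ and $\Pr[H_u(0)=0]=0$.

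Let $X_u$ be the volume on which two independent copies of $H_u$ have opposite signs. Call a window *regular* if the quantile function of $X_u$ is continuous at $\gamma_\pm$, with values $0<x_-<x_+$.

**Theorem 2.** Under (SL), for every regular window and every tie rule,
$$d_{\rm BID}/L^{D/2}\to G(u)=2\sqrt A. \tag{8}$$
Here $A,B\ge0$ give the maximum-likelihood fit of the density $\propto x^{-1/2}e^{-A/x-Bx}$ on $[x_-,x_+]$ to the windowed law of $X_u$. Moreover, $G(u)>0$ whenever
$$\langle1/X_u\rangle_{\rm window}<(x_-x_+)^{-1/2}. \tag{9}$$
Outside a countable set of levels, a window is regular whenever $\gamma_-$ is small enough, given $\gamma_+$.

In the growth regime, the correlation length $\xi=t^{1/z}$ satisfies $1\ll\xi\ll L$. Let $\Phi$ be the limit of the centered heights on the scale $\xi$. Write $p_0$ for the density of $\Phi(0)$ at zero, and $m=\langle{\rm sgn}\,\Phi(0)\rangle$. Let $\Gamma$ and $\tilde\Gamma$ be the covariance functions of ${\rm sgn}\,\Phi$ and of ${\rm sgn}\,\Phi-2p_0\Phi$.

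**Theorem 3.** Under the convergence and mixing hypothesis (M) of Sec. III, for every window and every tie rule,
$$\frac{d_{\rm BID}}{L^D}\simeq\frac{(1-m^2)^{3/2}}{\sqrt\chi}\;t^{-D/2z},\qquad \chi=\int\big[\Gamma^2+2m^2\tilde\Gamma\big]\,d^Dx\in(0,\infty). \tag{10}$$

Up to a constant, the BID is therefore the geometric mean of the number of spins and the number $(L/\xi)^D$ of independent domains. For our two families of models, the hypotheses can be verified.

**Theorem 4.** Consider the linear models with $D<z$ and the single-step model.

(a) Hypothesis (SL) holds for every $0<u\le\infty$.

(b) For the linear models, Eq. (10) holds whenever $1\ll t\ll L^z$. Here $m=0$ and $\Gamma=\frac2\pi\arcsin\varrho$, where $\varrho(0)=1$ and
$$\varrho(x)\propto\int e^{ip\cdot x}\,\frac{1-e^{-2|p|^z}}{|p|^z}\,d^Dp .$$

(c) For the single-step model, Eq. (10) holds as $L\to\infty$ followed by $u\to0$. Here $\Phi(x)=\langle\mathcal A_1\rangle-\mathcal A_1(x/2)$, with $\mathcal A_1$ the Airy$_1$ process.

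(d) For the linear models at any $u$, and for the single-step model at $u=\infty$, every window is regular. In these cases $G(u)>0$ for all small enough $\gamma_-$, given $u$ and $\gamma_+$. The plateau $G(\infty)$ is the same for the single-step and one-dimensional EW models.

The BID also scales when the width $W$ is only logarithmic or bounded.

**Theorem 5.** For the linear models with $z\le D<2z$, let $V=W^2L^{D-z}$. For every window and every $0<u\le\infty$,
$$\frac{d_{\rm BID}}{VL^{D/2}}\to\tilde G(u)\in(0,\infty), \tag{11}$$
and $\tilde G(u)\simeq{\rm const}\times u^{D/2z-1}$ as $u\to0$. The factor $V$ is of order $\log L$ if $D=z$, and of order $L^{D-z}$ otherwise.

The resulting exponents are:

| Model | $D$ | $(\alpha,\beta)$ | $(\alpha',\beta')$ |
|---|---|---|---|
| Single-step | 1 | $(1/2,1/3)$ | $(1/2,1/3)$ |
| EW | 1 | $(1/2,1/4)$ | $(1/2,1/4)$ |
| MH | 1 | $(3/2,3/8)$ | $(1/2,1/8)$ |
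| MH | 2 | $(1,1/4)$ | $(1,1/4)$ |
| EW | 2 | logarithmic | $(1,1/2)$, with a factor $\log L$ |
| EW | 3 | smooth | $(1/2,1/4)$ |
| KPZ (conditional) | 2 | $\approx(2/5,1/4)$ | $(1,\approx5/8)$ |

*Discussion and outlook.* The factor $c$ is not a function of $D$ alone. It equals 1 for the one-dimensional models of Ref. [4] because both have $\alpha=1/2$, but it equals 3 for the one-dimensional MH equation. For rough surfaces, the BID exponents measure $z$ and carry no independent information on $\alpha$. The smooth three-dimensional EW surface even has the same BID exponents as the rough one-dimensional one.

For two-dimensional KPZ growth with $z\approx8/5$, Eq. (2) gives $\beta'\approx5/8$, $\alpha'=1$, and $c\approx2/5$. With random tie breaking, Ref. [4] reports $0.625$, $1.04$, and $2/5$. Under our hypotheses the limit does not depend on the tie rule, so the value $c\approx1/2$ found with the biased rule would be a finite-size effect.

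Two points remain open. First, we have not proved (SL) and (M) for the restricted solid-on-solid and surface-diffusion models simulated in Ref. [4], so our conclusions for them are conditional.

Second, the growth amplitude is positive for every window, but positivity of $G$ elsewhere is established only under condition (9) or Theorem 4(d). In particular, we have not verified (9) for the single-step model at intermediate $u$, or for the plateau with the window $(0.1,0.7)$. The latter would follow from unimodality of $X_\infty$ (Sec. II).

---

# Supplemental Material

This supplement contains (i) the asymptotics of the fit, (ii) the scaling function, (iii) the growth regime, (iv) the linear equations, and (v) the single-step model. From here on, $c$ and $C$ denote positive constants that may change from line to line. A prime on a random field denotes an independent copy.

## I. Asymptotics of the BID fit

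We prove Theorem 1. Write $d=d(r)$, and extend $\ell(r)=\log[2^{-d}\binom dr]$ to real $r$ by the Gamma function. Set
$$I(p)=\log2+p\log p+(1-p)\log(1-p),\qquad \phi(y)=\log[wP(r_-+wy)].$$
The fit maximizes the average $\mathcal L$ of $\phi$ over the windowed histogram. The limiting likelihood $\mathcal L(a,b)=\int\log f_{a,b}\,d\nu$ is continuous and strictly concave, since (5) is a minimal exponential family.

**Step 1: the limiting family.** Suppose that
$$d_1\to2,\qquad 0\le d_0=O(r_-^{3/2}/w). \tag{S1}$$
Then $d_0=o(r_-)$, so $d\simeq2r$ uniformly on the window. Stirling's formula gives $\ell=F-\frac12\log(\pi r)+o(1)$, where $F=-d\,I(r/d)$. Differentiation gives
$$rF'=-d\,I(r/d)+d_0\log[2(1-r/d)],\qquad F''=-\frac{d_0^2}{rd(d-r)}. \tag{S2}$$
Put $\hat a=d_0^2w^2/4r_-^3$ and $\hat b=wF'(r_-)$. Integrating $F''$ twice yields, uniformly in $y$,
$$\phi(y)={\rm const}-\tfrac12\log(1+\rho y)-\frac{\hat ay^2}{1+\rho y}+\hat by+o(1). \tag{S3}$$
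Thus $\mathcal L\to\mathcal L(a,b)$ whenever $(\hat a,\hat b)\to(a,b)$.

With $\epsilon=1-2r/d$ we have $I(r/d)\ge\epsilon^2/2$. Hence $rF'\le-d\epsilon^2/2+d_0\epsilon\le d_0^2/2d$, which gives
$$\hat b\,w/r_-\le\hat a+o(1). \tag{S4}$$
If $d_1=2$, then $\epsilon=d_0/d\to0$, and (S4) is an asymptotic equality.

**Step 2: the family is attained.** Fix $a>0$ and $\rho b<a$, and choose $d_0$ so that $\hat a=a$. At $d_1=2$ we eventually have $\hat b>b$. At $d_1=2-\delta$, with $\delta\in(0,1)$ fixed, Eq. (S2) gives $\hat b\to-\infty$. By continuity, some sequence $d_1\to2$ has $\hat b=b$. Near-optimal parameters therefore satisfy
$$\liminf\mathcal L\ge\sup_{a\ge0,\ \rho b\le a}\mathcal L(a,b). \tag{S5}$$

**Step 3: no other parameters compete.** We show that $\mathcal L\ge-C$ implies (S1). Let $\psi$ be the digamma function, and put
$$p=\frac{r-1}d,\qquad \eta=1-d_1p=\frac{d_0+d_1}d .$$
The bounds $1/x<\psi'(x)<1/(x-1)$ give
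$$\ell''\le\frac{d_1^2}d-\frac1{r+1}-\frac{(d_1-1)^2}{d-r+1}=\frac2{r^2-1}-\frac{\eta^2}{(r-1)(1-p)}. \tag{S6}$$
So $\tilde\phi=\phi-Cy^2$ is concave for all admissible parameters, and we can argue as in log-concave density estimation [8].

Let $M\ge-C$ be the maximum of $\tilde\phi$ on the grid $\{0,1/w,\dots,1\}$. Since $\nu$ is not a point mass, there are $y_1<y_2$ such that $[0,y_1]$ and $[y_2,1]$ both have histogram mass bounded below. Because $\mathcal L\ge-C$, each contains a grid point where $\tilde\phi\ge M-C(1+|M|)$.

One of these two points is at distance at least $(y_2-y_1)/2$ from the maximizer. By concavity, $\tilde\phi\ge M-1$ on at least $cw/(1+|M|)$ grid points. Normalization gives $e^M\le C(1+|M|)$, so $M$ is bounded.

It follows that $\phi$ is bounded on the grid points of $[y_1,y_2]$, and that $\phi'$ is bounded on the middle third of this interval. The mean value theorem provides a point there where $\phi''$ is bounded too. At this point $\ell'=O(1/w)$, and (S6) gives
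$$\eta^2\le C(1-p)\,r_-/w^2. \tag{S7}$$
Using $\psi(x)=\log x+O(1/x)$ and $d(1-p)\ge1$, we also find
$$\begin{aligned}p\ell'&=(1-\eta)[\psi(d+1)-\log2]-p\,\psi(r+1)-(1-\eta-p)\,\psi(d-r+1)\\&=-I(p)+\eta\log[2(1-p)]+O(|\eta|+1/r).\end{aligned}$$
The last two terms vanish by (S7). Hence $I(p)\to0$, that is, $p\to1/2$. Consequently $d_1=(1-\eta)/p\to2$ and $d_0=\eta d-d_1=O(r_-^{3/2}/w)$. This proves (S1).

Equation (S3) and the bound on $\phi$ now show that $\hat b$ is bounded. By (S4) and (S5), every limit point of $(\hat a,\hat b)$ is the unique constrained maximizer. ∎

**Finite samples.** The empirical distribution function of the distances is, at each point, a U-statistic with variance at most $1/(2N_r)$. If the rescaled distance between two independent strings converges in law, the rescaled histogram therefore has the same limit in probability. Theorem 1 applies along almost surely convergent subsequences. In the rest of the proofs it thus suffices to study two independent strings.

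## II. The scaling function

We prove Theorem 2. The $k$th moment of $r/N$ is the integral, over $x_1,\dots,x_k$, of the probability that the two strings differ at all the sites $\lfloor Lx_j\rfloor$. By (SL), this probability converges for any tie rule. Dominated convergence then shows that $r/N$ converges in law to $X_u$.

For a regular window, Theorem 1 applies with $\rho=(x_+-x_-)/x_-$. The substitution
$$x=x_-(1+\rho y),\qquad a=A\rho^2/x_-,\qquad b=a/\rho-B(x_+-x_-)$$
turns (5) into $x^{-1/2}e^{-A/x-Bx}$. It turns the constraints into $A,B\ge0$, and Eq. (4) into Eq. (8).

**Positivity.** Suppose that the optimum has $A=0$. The fitted mean of $1/x$ increases with $B$, and it equals $(x_-x_+)^{-1/2}$ at $B=0$. Under (9), the derivative of the likelihood with respect to $A$ is therefore positive, a contradiction.

**Small distances.** Let $\Omega=\{H_u>0\}$ and $v=|\Omega|(1-|\Omega|)$. By (SL), $v>0$ almost surely. We claim that
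$$\Pr[X_u\le x]\le\langle\min(1,2x/v)\rangle. \tag{S8}$$

The function $\delta(s)=|\Omega\triangle(\Omega+s)|$ is continuous and subadditive, and its spatial mean is $2v$. Let $E=\{\delta\le2x\}$. Kneser's inequality [9] states that $|E_1+E_2|\ge\min(1,|E_1|+|E_2|)$ for nonempty compact subsets of the torus. If $|E|>0$, the sum of $k=\lceil1/|E|\rceil\le2/|E|$ copies of $E$ therefore has full measure. Hence $2v\le2kx$, and $|E|\le2x/v$.

Now let $S=\{s:|\Omega'\triangle(\Omega+s)|\le x\}$. Then $S-S\subset E$, so $|S|\le|E|$. Stationarity gives $\Pr[X_u\le x]=\langle|S|\rangle$, which proves (S8).

In particular, $X_u>0$ almost surely. Also, 0 lies in the support of $X_u$, since two independent sign fields fall in the same small $L^1$ ball with positive probability. Thus $0<x_-<x_+$ for small $\gamma_-$. A quantile function has at most countably many jumps, which completes the proof. ∎

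We record two sufficient conditions for (9).

First, suppose that $\langle1/v\rangle<\infty$. By (S8), the left side of (9) is $O(\log(1/x_-))$ as $\gamma_-\to0$. So (9) holds for all small $\gamma_-$.

Second, suppose that $X_u$ has a unimodal density symmetric about $1/2$, and that $1/2<\gamma_+\le1-\gamma_-$. The windowed law is then a mixture of uniform laws on intervals $[x_1,x_2]$ with $x_1x_2\ge x_-x_+$. Each of them has $\langle1/x\rangle<(x_1x_2)^{-1/2}$, so (9) holds.

## III. The growth regime

Consider a sequence with $\xi\to\infty$ and $n=(L/\xi)^D\to\infty$. Suppose that the heights are functions of independent noise variables attached to the sites. Let $\mathcal F_{i,R}$ be the noise within distance $R\xi$ of $i$. Put $\varphi_i=(h_i-\langle\bar h\rangle)/s_0$ for a deterministic scale $s_0$, and $J_i(\theta)=\mathbf 1\{\varphi_i\ge\theta\}$. Hypothesis (M) has two parts, both uniform in $i$.

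**(M1)** We have $\langle\varphi_i^4\rangle\le C$. For $Z=\varphi_i$ and for every $Z=J_i(\theta)$,
$$\|Z-\langle Z|\mathcal F_{i,R}\rangle\|_2\le CR^{-D-1},\qquad R\ge1. \tag{S9}$$

**(M2)** If $(j-i)/\xi\to x$, then $(\varphi_i,\varphi_j)$ converges in law to $(\Phi(0),\Phi(x))$. The field $\Phi$ is stationary and stochastically continuous, and $\Phi(0)$ has a continuous density. The distribution functions of $\varphi_i$ and $\Phi(0)$ differ uniformly by $o(n^{-1/2})$.

We now prove Theorem 3.

**A variance bound.** Write $[Z]=\sqrt n\,N^{-1}\sum_iZ_i$. Suppose that the $Z_i$ are centered, obey (S9), and satisfy $\|Z_i\|_2\le\delta\le C$. For $R=|i-j|/3\xi$, the conditional expectations at $i$ and $j$ are independent. Therefore
$$|\langle Z_iZ_j\rangle|\le C\delta\,(1+|i-j|/\xi)^{-D-1},\qquad \langle[Z]^2\rangle\le C\delta. \tag{S10}$$
Property (S9) is preserved by sums and by products of bounded variables.

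**The random threshold.** Apart from ties, $\sigma_i=2J_i(\bar\varphi)-1$. The variable $\sqrt n\,\bar\varphi$ is centered, and its variance is bounded by (S10). For fixed $s,s'$, consider
$$\big[J(s/\sqrt n)\,J'(s'/\sqrt n)-J(0)J'(0)\big].$$
By (M2), its mean tends to $-p_0(s+s')(1+m)/2$. Its summands tend to zero in $L^2$, so its variance vanishes by (S10). It is monotone in $s$ and $s'$, and the limit is continuous. The convergence in probability is therefore uniform on compact sets.

Likewise, $[J(s/\sqrt n)-J(0)]\to-p_0s$ uniformly on compact sets. We may thus substitute $s=\sqrt n\,\bar\varphi$ and $s'=\sqrt n\,\bar\varphi'$. Uniformity also shows that ties occupy a fraction $o(n^{-1/2})$ of the sites.

Let $\tau_i$ and $\tilde\varphi_i$ be the centered versions of $2J_i(0)-1$ and $\varphi_i$. For the overlap $q=1-2r/N$ we obtain, in probability,
$$\sqrt n\,(q-m^2)=[Y]+o(1),\qquad Y_i=\tau_i\tau_i'+m(\tau_i-2p_0\tilde\varphi_i)+m(\tau_i'-2p_0\tilde\varphi_i').$$

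**The normal limit.** The three terms of $Y$ are mutually uncorrelated. By (M2), (S10), and dominated convergence, $\langle[Y]^2\rangle\to\chi<\infty$. The integral of $\tilde\Gamma$ is a limit of variances, so it is nonnegative. Since $\Phi(0)$ is centered and has a density, $\Gamma(0)=1-m^2>0$. Continuity of $\Gamma$ gives $\chi>0$.

By (S10), replacing $Y_i$ by $\langle Y_i|\mathcal F_{i,R}\rangle$ changes $[Y]$ by at most $CR^{-D-1}$ in mean square. After this replacement, group the sites into $O(n)$ boxes with sides of order $\xi$. Each box contributes a term with third absolute moment $O(n^{-3/2})$. For fixed $R$, the dependency graph of these terms has bounded degree, so their sum is asymptotically normal [10]. Letting $R\to\infty$ shows that $[Y]$ is asymptotically normal with variance $\chi$.

Equation (6) now applies, with $\mu=N(1-m^2)/2$ and $s=(N/2)\sqrt{\chi/n}$. Indeed, $s/\mu\to0$, and $s^2/\mu$ is of order $\xi^D\to\infty$. The result is Eq. (10). ∎

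## IV. Linear growth equations

Let $\omega(p)=[\sum_a4\sin^2(p_a/2)]^{z/2}$. The solution of Eq. (7) is Gaussian, with
$$\langle h_ih_j\rangle=\frac1N\sum_pe^{ip\cdot(i-j)}\,\frac{1-e^{-2t\omega(p)}}{2\omega(p)},\qquad p=\frac{2\pi k}L. \tag{S11}$$
Subtracting $\bar h$ removes the mode $k=0$. The remaining modes of $L^{(D-z)/2}(h-\bar h)$ have variances
$$S_k=\frac{1-e^{-2t\omega}}{2L^z\omega}\ \to\ s_k=\frac{1-e^{-2u|2\pi k|^z}}{2|2\pi k|^z},\qquad S_k\le C|k|^{-z}. \tag{S12}$$

### A. Rough surfaces: $D<z$

We prove Theorem 4 for the linear models. The bound in (S12) is summable, so (SL) holds. The limit $H=H_u$ is the continuous Gaussian field with mode variances $s_k$. These decay polynomially, so its Cameron-Martin space contains every smooth function of zero mean.

**Every window is regular.** The law of $H$ has full support among continuous functions of zero mean. The volume of sign disagreement is continuous at the pair $\cos2\pi x_1$, $\cos(2\pi x_1+\pi s)$, where it equals $s\in[0,1]$. Thus $X_u$ has support $[0,1]$, and its quantile function is continuous.

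To exclude atoms, condition on $H'$. Choose a smooth $g$ of zero mean that has the same sign as $H'$ everywhere. This is possible because every open set is the positivity set of a smooth nonnegative function. Decompose $H=H^\perp+\zeta g$, with $\zeta$ Gaussian and independent of $H^\perp$. Then $X_u$ is nonincreasing in $\zeta$.

Select a zero $x_0$ of $H$ measurably, using $H$ alone. By independence, $H'(x_0)\ne0$ almost surely. For each $\epsilon>0$, the functions $H\pm\epsilon g$ then have opposite signs near $x_0$. So $X_u$ is almost surely not locally constant in $\zeta$, and it has no atoms.

**Positivity.** Since $\int H=0$, the Cauchy-Schwarz inequality shows that $|\Omega|$ and $1-|\Omega|$ are both at least $\|H\|_1^2/(4\|H\|_2^2)$. The norm $\|H\|_1$ dominates each of infinitely many independent Gaussian Fourier coefficients, so all its negative moments are finite. All moments of $\|H\|_2$ are finite too. Hence $\langle1/v\rangle<\infty$, and Sec. II gives part (d).

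**Hypothesis (M).** Normalize $\varphi_i$ to be exactly standard normal. For $1\ll\xi\ll L$, Eq. (S11) multiplied by $\xi^{D-z}$ is a Riemann sum in $\xi p$, dominated by $C\min(1,|\xi p|^{-z})$. This proves (M2), with the correlation $\varrho$ of part (b). The Gaussian arcsine law gives $\Gamma=\frac2\pi\arcsin\varrho$.

For (M1), write $h_i=\sum_j\int_0^tK_{t-s}(i-j)\,dB_j(s)$ and put $l=(1+s)^{1/z}$. Derivatives of order $M$ of $e^{-s\omega}$ are bounded by $C_Ml^Me^{-c|lp|^z}$. Integration by parts and periodization give, for every $M>D$,
$$|K_s(j)|\le C_M\,l^{-D}(1+|j|/l)^{-M}.$$
Discarding the noise beyond distance $R\xi$ therefore changes $\varphi_i$ by at most $C_MR^{D-2M}$ in mean square. It changes $J_i(\theta)$ with probability at most $\epsilon+C_M\epsilon^{-2}R^{D-2M}$, for any $\epsilon>0$. Taking $\epsilon=R^{-2D-2}$ and $M$ large proves (S9). ∎

### B. Marginal and smooth surfaces: $z\le D<2z$

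We prove Theorem 5. Now $V=\sum_kS_k$ diverges at the stated rate, while $S\to s$ in $\ell^2$. Put $\varphi_i=(h_i-\bar h)/W$. Its correlation is $\varrho_j=V^{-1}\sum_kS_ke^{2\pi ik\cdot j/L}$. The arcsine law and $\langle\sigma_0\varphi_j\rangle=\sqrt{2/\pi}\,\varrho_j$ give
$$\Big\langle\Big(q-\frac2{\pi N}\sum_i\varphi_i\varphi_i'\Big)^2\Big\rangle=\frac4{\pi^2N}\sum_j(\arcsin^2\varrho_j-\varrho_j^2)\le\frac CN\sum_j\varrho_j^4.$$

The right side is $o(V^{-2})$. To see this, split $V\varrho_j$ into finitely many modes, with sum bounded by $C_\epsilon$, and a remainder $e_j$ of spatial mean square at most $\epsilon$. Since $|\varrho_j|\le1$, we have $V^2\varrho_j^4\le4e_j^2+16C_\epsilon^4/V^2$.

In a real Fourier basis, it follows that $Vq$ converges in law to $2Z/\pi$. Here $Z=\sum_{k\ne0}s_kg_kg_k'$, with independent standard normal $g_k,g_k'$, and
$$\langle e^{i\lambda Z}\rangle=\prod_{k\ne0}(1+\lambda^2s_k^2)^{-1/2}.$$
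Pairing $k$ with $-k$ writes $Z$ as a sum of independent Laplace variables, so its density is log-concave. For large $|\lambda|$, at least $c|\lambda|^{D/z}\ge c|\lambda|$ factors are below $2^{-1/2}$, so the density is also analytic. Its logarithm is therefore strictly concave on $\mathbb R$.

Theorem 1 applies with $\rho=0$, because $w\simeq{\rm const}\times N/V$ and $N/V^2\to\infty$. This gives the limit in Eq. (11).

It remains to show that $a^*>0$. Otherwise $f=f_{0,b^*}$ has the same mass and mean as $\nu$. Since $\log(\nu/f)$ is strictly concave, $\nu-f$ then changes sign exactly twice, at points $y_1,y_2$, in the order $-,+,-$. Hence
$$\partial_a\mathcal L=\int(y-y_1)(y-y_2)(f-\nu)\,dy>0,$$
which contradicts optimality.

Finally, as $u\to0$ we have $s_k\le u$ and $\sum_ks_k^2\simeq{\rm const}\times u^{2-D/z}$. So $Z$ becomes normal after rescaling. The fit in (5) depends continuously on $\nu$, and Eq. (6) gives $\tilde G(u)\simeq\frac\pi2(\sum_ks_k^2)^{-1/2}$. ∎

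## V. The single-step model

The slopes of this model form the totally asymmetric exclusion process. We use its standard last-passage representation. Attach a mean-one exponential weight to each cell $(i,k)$ of the appropriate parity above the initial profile, and weight zero to the other cells. The weights are independent on the line, and $L$-periodic in $i$ on the ring.

Let $T(i,k)$ be the largest weight of a path descending from $(i,k)$ with steps $(\pm1,-1)$, where the last cell of a path is not counted. Then $h_i(t)\ge k$ exactly when $T(i,k)\le t$.

We use the following known results.

- **(K1)** [11,12] For independent weights, let $T_{k,j}$ be the passage time between two cells with $k$ steps and displacement $|j|\le3k/4$. Then
$$\Pr\big[|T_{k,j}-k-\sqrt{k^2-j^2}|>xk^{1/3}\big]\le Ce^{-cx}.$$
For $j=0$ and large $k$, this also holds for paths confined to $|i|\le2k^{2/3}$.
- **(K2)** [13,14] On the line with flat initial data, $t^{-1/3}(t/2-h_{\lfloor xt^{2/3}\rfloor})$ converges in finite-dimensional law to $\mathcal A_1(x/2)$. This process is stationary and continuous, and it has a smooth bounded one-point density.
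- **(K3)** [14,15] On the line, suppose that the initial profiles $-h_{\lfloor Lx\rfloor}/\sqrt L$ are uniformly bounded and converge locally in the hypograph topology. At time $sL^{3/2}$, $s>0$, the centered and rescaled heights converge in finite-dimensional law to the KPZ fixed point. Its increments are locally absolutely continuous with respect to Brownian motion.
- **(K4)** [16] On the ring with flat initial data and $t=uL^{3/2}$, the field $(h_{\lfloor Lx\rfloor}-t/2)/\sqrt L$ converges in finite-dimensional law to a stationary field.
- **(K5)** [17] On the ring, the slopes approach the uniform measure with total-variation mixing time $O(L^{3/2})$.

### A. Locality

Related comparisons between the ring and the line appear in Refs. [17,18]. We prove the version needed here. Let $\xi=t^{2/3}$. Define $T^R$ and $h_i^R$ using only paths that stay at distance less than $\lceil R\xi\rceil$ from column $i$.

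**Lemma.** Let $t$ be large and $R_0\le R\le t^{1/6}$, where $R_0$ is a large constant. Suppose that the initial profile has oscillation (maximum minus minimum) at most $\lambda=R^2t^{1/3}/30$. On the line, and on any ring with $L\ge4R\xi$,
$$\Pr[h_i(t)\ne h_i^R(t)]\le Ce^{-cR^2}.$$

*Proof.* We first compare the two geometries, in the spirit of Ref. [19]. The maximal weight of any finite family of paths is stochastically smaller with periodic weights than with independent ones.

To see this, replace the rows one at a time. Each path uses at most one cell per row. Given the other rows, an upper bound on the maximum is therefore a collection of separate upper bounds on the weights of that row. Identifying several weights replaces a product of probabilities by their minimum, which is no smaller. Upper-tail estimates may thus be proved on the line, with weights on all cells.

Call the weight of a path minus twice its number of steps its *excess*. Let $k$ be of order $t$, and let $|j|\le k$. Consider paths from a fixed cell, with at most $k$ steps and with final displacement within $\xi$ of $j$. We claim that
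$$\Pr\big[\text{some such path has excess}>xt^{1/3}-j^2/4k\big]\le Ce^{-cx}. \tag{S13}$$

Reveal the rows downward until such a path appears. Extend it to the cell at depth $2k$ and displacement $j$. The extension uses fresh weights, so by (K1) its excess can be made at least $-Ct^{1/3}$ with probability at least $1/2$. The claim follows from (K1) for the whole path, since $2k+\sqrt{4k^2-j^2}\le4k-j^2/4k$.

Sum (S13) over values of $j$ spaced by $\xi$, with $x$ replaced by $x+j^2/(4kt^{1/3})$. For all paths of at most $k$ steps from a fixed cell, this gives
$$\Pr\big[\text{some path has excess}>xt^{1/3}\big]\le Ce^{-cx}. \tag{S14}$$
The same bound holds for paths that start anywhere in a fixed column, at height at most $k$, and end in row 0. For this, reveal the rows upward until such a path appears, extend it to height $2k$ in that column, and apply (S14) with $2k$ steps.

Now shift the initial minimum to 0, take $i=0$, and choose $k=t/2+2\lambda+O(1)$ of the right parity. Split any path that reaches a column $\pm\lceil R\xi\rceil$ at its first visit there. We have $(R\xi)^2/4k\ge10\lambda$. Apply (S13) to the first part and the column bound to the second, both with $xt^{1/3}=2\lambda$. Except with probability $Ce^{-cR^2}$, all these paths have weight at most $2k-6\lambda\le t$.

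On the other hand, apply the confined estimate in (K1) to the top $k-\lambda-O(1)$ rows. It gives $T^R(0,k)>t$, except with probability $Ce^{-cR^2}$.

Suppose that both events occur. The maximal weights of exiting and of confined paths increase with the starting height. For $k'\le k$, exiting paths thus have weight at most $t$, so $T(0,k')>t$ exactly when $T^R(0,k')>t$. For $k'\ge k$, both exceed $t$. Hence $h_0=h_0^R$. ∎

### B. Growth regime

We prove Theorem 4(c). For flat initial data and $n=L/\xi$ large,
$$\Pr\big[|h_i-t/2|>xt^{1/3}\big]\le Ce^{-cx}, \tag{S15}$$
on both the ring and the line. The lower tail follows from (S14). The upper tail follows from the confined estimate in (K1) for heights up to $4t$. Beyond that, it follows from bounding the number of updates of a site by a Poisson variable of mean $t$.

For the stated order of limits, it suffices to treat sequences in which $n=u^{-2/3}\to\infty$ and $L$ is as large as we wish for each $n$.

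For $R_0\le R\le n/8$, the lemma gives (S9) for the indicators. For $\varphi_i$, truncate its local version at $\pm e^{cR^2/4}$ and use (S15). The other values of $R$ only change the constant, because the error decreases with $R$ and vanishes for $R\ge n/2$. This proves (M1).

Next take $R=n/8$. Two sites at distance $O(\xi)$ have strips that lie within one period. Their joint laws on the ring and on the line therefore differ by at most $Ce^{-cn^2}$ in total variation. By (S15), the rescaled means differ by a bound of the same form.

On the line, (K2) and (S15) give convergence of the means and uniform convergence of the one-point distribution functions. For $L$ large, these errors are below $1/n$. This proves (M2), and Theorem 3 applies. ∎

### C. Crossover and saturation

We first prove (SL) for finite $u$. The update $h_i\to\min(h_{i-1},h_{i+1})+1$ is monotone and commutes with adding constants. If two surfaces use the same clocks, the oscillation of their difference therefore cannot increase. Comparison with a stationary surface, which is a random-walk bridge, gives
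$$\langle({\rm osc}\,h)^2\rangle\le CL\quad\text{at all times}. \tag{S16}$$

Replacing $\bar h$ by the average over $M$ independent uniform sites thus causes a mean-square error of at most $CL/M$. Apply (K4) and let $M\to\infty$. The finite-dimensional laws of $(h-\bar h)/\sqrt L$ then converge to those of a stationary field $H_u$.

Fix $\epsilon>0$. By (S16), the profile at time $t-sL^{3/2}$ has oscillation at most $C_\epsilon\sqrt L$, except with probability $\epsilon$. Apply the lemma to the remaining time $sL^{3/2}$, with $R=s^{-2/3}/8$. The permitted oscillation is of order $\sqrt L/s$. For small $s$, any two heights at distance at most $L/4$ can therefore be coupled, with failure probability at most $2\epsilon$, to the line process started from that profile.

Uniformly bounded profiles are precompact in the hypograph topology. After subtracting a constant, (K3) thus applies along a subsequence. For $|x|\le1/4$, the law of $H_u(x)-H_u(0)$ is within total-variation distance $2\epsilon$ of the corresponding increment of a continuous process. That process is independent of the choice of $x$, and its increments have no atoms.

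Since $\epsilon$ is arbitrary, $H_u$ is stochastically continuous, and $\Pr[H_u(x)=H_u(0)]=0$ for $0<|x|\le1/4$. By Fubini's theorem, the zero set of a measurable version has zero length almost surely. Stationarity gives $\Pr[H_u(0)=0]=0$. The average of $H_u$ over $M$ uniform points has mean square at most $C/M$, so $\int H_u=0$. This proves (SL).

For $u=\infty$, (K5) reduces the surface to a uniform random-walk bridge. After centering and rescaling, it converges to the centered Brownian bridge, whose mode variances are $(2\pi k)^{-2}$. By (S12), this is a constant multiple of $H_\infty$ for the one-dimensional EW equation. The two models therefore have the same $X_\infty$, and Sec. IV A completes the proof of Theorem 4. ∎
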